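\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\cupprod}{\mathbin{\smile}}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}

\title{Algebraic stability on moduli space via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koch and Roeder proved that the rational self-maps of $\Mbar_{0,N+3}$ obtained
by squaring coordinates and relabeling marked points act functorially on
cohomology, so that their dynamical degrees are spectral radii. The known
proofs resolve the indeterminacy of these maps, either by a tower of blow ups
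or by a space of admissible covers. We give a short proof that uses no
resolution. The graph of the squaring map is shown to have finite fibers over
the target by examining three coordinates at a time and factoring a difference
of squares. Functoriality then follows from a dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:INTRO}

A dominant rational self-map $f$ of a complex projective manifold $X$ of
dimension $N$ acts by pullback on each of the groups $H^{k,k}(X;\C)$. The growth
of this action under iteration is recorded by the {\em dynamical degrees}
\[
\lambda_k(f):=\lim_{m\to\infty}
\big\|(f^m)^*:H^{k,k}(X;\C)\to H^{k,k}(X;\C)\big\|^{1/m}.
\]
Points of indeterminacy can cause $(f^m)^*$ to differ from $(f^*)^m$. One calls
$f$ {\em algebraically stable} when the two agree for all $m$ and $k$.

Koch and Roeder \cite{KR} found a family of such maps in every dimension. Let
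$X^N$ be the Deligne-Mumford compactification $\Mbar_{0,N+3}$, which is
birational to $\P^N$. Squaring the homogeneous coordinates defines a rational
map $s:X^N\dashrightarrow X^N$, and each permutation $\rho$ of the marked points
defines an automorphism $g_\rho$ of $X^N$. Write $\mathcal F^N$ for the
semi-group generated by the maps $f_\rho:=g_\rho\circ s$. The purpose of this
note is to give an elementary proof of their main theorem.

\begin{theorem}[Koch-Roeder {\cite[Thm.~1.1]{KR}}]\label{THM:MAIN}
Let $N\geq1$ and let $f_1,f_2\in\mathcal F^N$. Then
\[
(f_1\circ f_2)^*=f_2^*\circ f_1^*
\]
on all of $H^*(X^N;\C)$, and hence on every $H^{k,k}(X^N;\C)$.
\end{theorem}

Applying this to iterates and using the spectral radius formula, one obtains:

\begin{corollary}
Every $f\in\mathcal F^N$ is algebraically stable, and $\lambda_k(f)$ is the
spectral radius of $f^*$ on $H^{k,k}(X^N;\C)$ for each $1\leq k\leq N$.
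\end{corollary}

\noindent{\bf In the literature.}
The idea of deducing Theorem \ref{THM:MAIN} from a finiteness property of $s$
is due to Koch and Roeder. They apply a criterion of Dinh-Sibony, Amerik, and
Roeder \cite{DS,AMERIK,ROEDER}, in a form that calls for a smooth resolution of
$s$ with finite fibers over the target. They build this resolution as a tower
of blow ups, construct its two maps to $X^N$ level by level, and prove
finiteness by an induction on $N$.

Koch, Ramadas, and Speyer (see \cite{RAMADAS}) later proved the more general
result that all Hurwitz correspondences are algebraically stable on
$\Mbar_{0,n}$. Their argument takes the resolution, together with its finite
map to the target, from the Harris-Mumford theory of admissible covers
\cite{HM}. Ramadas \cite{RAMADAS2} uses the same theory to obtain stability on
smaller compactifications.

\vspace{0.05in}
\noindent{\bf Motivation.}
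No resolution is needed for Theorem \ref{THM:MAIN}. The criterion can be
applied to the graph of $s$ itself, however singular that graph may be.
Moreover, finiteness of its fibers can be tested one cross-ratio at a time, and
this reduces the problem, in every dimension, to the identity
\[
\frac{a^2-1}{b^2-1}=\frac{a-1}{b-1}\cdot\frac{a+1}{b+1}.
\]
The finiteness statement (Proposition \ref{PROP:FINITE}) is also a consequence
of either earlier construction; what we contribute is its direct proof. The two
supporting results are known. Proposition \ref{PROP:CRITERION} is the criterion
above, stated for graphs and proved by Roeder's method \cite[\S5]{ROEDER}.
Lemma \ref{LEM:SEPARATE} is a version of the description of stable curves by
cross-ratios due to Gerritzen, Herrlich, and van der Put \cite{GHP}. We prove
both, so that the only inputs are textbook intersection theory and the
existence of $\Mbar_{0,n}$ with its forgetful maps. We do not revisit the
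explicit matrices and tables of \cite{KR}.

\vspace{0.05in}
\noindent{\bf Outline.}
Section \ref{SEC:COHOMOLOGY} contains the criterion for functoriality.
Cross-ratios are introduced in Section \ref{SEC:MODULI}, and the effect of $s$
on them is recorded in Section \ref{SEC:MAPS}. Theorem \ref{THM:MAIN} is proved
in Section \ref{SEC:STABILITY}.

\section{Action on cohomology}\label{SEC:COHOMOLOGY}

Let $X$ be a connected projective manifold of dimension $N$ and let
$f:X\dashrightarrow X$ be a dominant rational map. Its {\em graph}
$\Gamma_f\subseteq X\times X$ is the closure of $\{(x,f(x)):x\in\Omega\}$, where
$\Omega$ is any nonempty Zariski open set on which $f$ is holomorphic. The
closure is the same in the Zariski and classical topologies, and it is
irreducible of dimension $N$. With $\pi_1,\pi_2:X\times X\to X$ the
projections, the pullback is
\[
f^*\alpha:=\pi_{1*}\big([\Gamma_f]\cupprod\pi_2^*\alpha\big).
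\]
It preserves bidegree because $[\Gamma_f]$ has type $(N,N)$.

We use three standard facts.
\begin{itemize}
\item[(i)] Let $V,V'$ be irreducible subvarieties of a projective manifold $Z$.
Every component of $V\cap V'$ has dimension at least
$\dim V+\dim V'-\dim Z$. If $V\cap V'$ is irreducible, and $V,V'$ are smooth
and transverse at one of its points, then $[V]\cupprod[V']=[V\cap V']$
\cite[\S8.2 and \S19.2]{FULTON}.
\item[(ii)] If a holomorphic map $q$ of projective manifolds sends a subvariety
$V$ birationally onto $V'$, then $q_*[V]=[V']$ \cite[\S19.1]{FULTON}.
\item[(iii)] Let $h:X\dashrightarrow X$ be a second dominant rational map, and
let $q_i$ and $q_{ij}$ denote the projections from $X\times X\times X$. Then
\[
f^*h^*\alpha=\pi_{1*}\Big(q_{13*}\big([\Gamma_f\times X]\cupprod
[X\times\Gamma_h]\big)\cupprod\pi_2^*\alpha\Big).
\]
\end{itemize}
Fact (iii) is the rule for composing correspondences
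\cite[\S16.1]{FULTON}, \cite[Prop.~1.1]{ROEDER}. Both sides equal
$q_{1*}([\Gamma_f\times X]\cupprod[X\times\Gamma_h]\cupprod q_3^*\alpha)$, by
the projection formula and the identity $\pi_2^*\pi_{1*}=q_{12*}q_{23}^*$.

\begin{proposition}\label{PROP:CRITERION}
If $\pi_2:\Gamma_f\to X$ has finite fibers, then $(h\circ f)^*=f^*\circ h^*$ on
$H^*(X;\C)$ for every dominant rational map $h:X\dashrightarrow X$.
\end{proposition}

\begin{proof}
Let $W:=(\Gamma_f\times X)\cap(X\times\Gamma_h)$. Choose a nonempty Zariski
open set $\Omega\subseteq X$ such that $f$ is holomorphic at $x$ and $h$ is
holomorphic at $f(x)$ for all $x\in\Omega$. The part of $W$ lying over $\Omega$
is
\[
W_0=\{(x,f(x),h(f(x))):x\in\Omega\}\cong\Omega.
\]
Along $W_0$ the varieties $\Gamma_f\times X$ and $X\times\Gamma_h$ are smooth.
They are also transverse there, since their tangent spaces meet in the
$N$-dimensional space of vectors $(v,Df\,v,Dh\,Df\,v)$.

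The closed set $B:=\pi_2(\Gamma_f\setminus\pi_1^{-1}(\Omega))$ has dimension
less than $N$. It follows that $\Gamma_h\cap\pi_1^{-1}(B)$ is a proper closed
subset of $\Gamma_h$, so it too has dimension less than $N$. The projection
$q_{23}$ sends $W\setminus W_0$ into this subset, with finite fibers by
hypothesis. Thus $\dim(W\setminus W_0)<N$. By (i), every component of $W$ has
dimension at least $2N+2N-3N=N$, and therefore $W=\overline{W_0}$.

Now (i) gives $[\Gamma_f\times X]\cupprod[X\times\Gamma_h]=[W]$. Since $q_{13}$
maps $W_0$ isomorphically onto the graph of $h\circ f$ over $\Omega$, (ii) gives
$q_{13*}[W]=[\Gamma_{h\circ f}]$. Substituting into (iii) completes the proof.
\end{proof}

\section{Moduli space}\label{SEC:MODULI}

\subsection{Projective space}
Fix $N\geq1$ and $P=\{p_1,\ldots,p_{N+3}\}$, and let $\M_P$ be the space of
injections $P\hookrightarrow\P^1$ modulo M\"obius transformations. As in
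\cite{KR}, place $p_2$ at $\infty$, $p_1$ at $z_0:=0$, and $p_{i+2}$ at $z_i$
for $1\leq i\leq N+1$. The marked points other than $p_2$ are thereby indexed by
$I:=\{0,1,\ldots,N+1\}$, and
\[
\M_P=\{[z_1:\cdots:z_{N+1}]\in\P^N: z_i\neq z_j\text{ for all distinct }i,j\in I\}.
\]

\subsection{The Deligne-Mumford compactification}
A {\em stable curve} marked by $P$ is a nodal tree of projective lines, with
distinct smooth points labeled by $P$, in which each component carries at least
three nodes or marked points. By Knudsen \cite{KNUDSEN}, the isomorphism classes
of such curves form a projective manifold $X^N:=\Mbar_P$ containing $\M_P$ as a
dense Zariski open set. Furthermore, forgetting all but four marked points and
contracting the components that become unstable is a holomorphic map
$X^N\to\Mbar_{0,4}\cong\P^1$. (In \cite{KR}, the same compactification of $\M_P$
is presented as Kapranov's iterated blow up of $\P^N$. We will not need that
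description.)

\subsection{Cross-ratios}
For distinct $i,j,k\in I$, the function
\[
c_{ijk}:=\frac{z_i-z_k}{z_j-z_k}
\]
on $\M_P$ is a cross-ratio of the four points $z_i,z_j,z_k,\infty$. It therefore
extends to a holomorphic map $c_{ijk}:X^N\to\P^1$. Reordering $i,j,k$ composes
this map with a fixed M\"obius transformation.

\begin{lemma}\label{LEM:SEPARATE}
A point $x\in X^N$ is determined by the values $c_{ijk}(x)$.
\end{lemma}

\begin{proof}
Let $L$ be a component of the stable curve $x$. Collapsing the rest of the curve
onto $L$ gives each marked point a position on $L$. Choose a coordinate on $L$
in which the position of $p_2$ is $\infty$, and let $I_L$ be the set of $i\in I$
whose position $t_i$ is finite. By stability, the $t_i$ with $i\in I_L$ are not
all equal. For distinct $i,j,k\in I_L$ with $t_i,t_j,t_k$ not all equal, we have
\[
c_{ijk}(x)=\frac{t_i-t_k}{t_j-t_k}\in\P^1.
\]
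Indeed, if the three positions are distinct, the forgetful map contracts every
component but $L$. If exactly two coincide, a node separates those two marked
points from the third and from $p_2$, and both sides take the corresponding
value $0$, $1$, or $\infty$.

Consequently, for distinct $j,k\in I_L$, we have $t_j\neq t_k$ if and only if
$c_{ijk}(x)\neq\infty$ for all $i\in I_L\setminus\{j,k\}$. Choose such a pair
and normalize so that $t_k=0$ and $t_j=1$. Then $t_i=c_{ijk}(x)$ for the
remaining $i\in I_L$. Thus $I_L$ and the cross-ratios determine the positions
on $L$, up to an affine change of coordinate.

A finite position occupied by a single index is a marked point. One occupied by
several indices is a node, and the component $L'$ attached there has those
indices as its set $I_{L'}$, with the node at $\infty$. Starting from the
component containing $p_2$, for which $I_L=I$, we recover the whole marked curve
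one component at a time.
\end{proof}

\section{The maps $f_\rho:X^N\dashrightarrow X^N$}\label{SEC:MAPS}

Relabeling the marked points by a permutation $\rho$ of $P$ is an automorphism
$g_\rho$ of $X^N$. The dominant rational map $s:X^N\dashrightarrow X^N$ is given
by
\[
s([z_1:\cdots:z_{N+1}])=[z_1^2:\cdots:z_{N+1}^2]
\]
on the dense Zariski open set $U\subseteq\M_P$ where the $z_i^2$, $i\in I$, are
distinct. We set $f_\rho:=g_\rho\circ s$.

For distinct $i,k\in I$ with $k\neq0$, let $r_{ik}:=z_i/z_k$. This equals
$c_{ik0}$ if $i\neq0$ and is identically zero if $i=0$, so it extends to a
holomorphic map $X^N\to\P^1$. For distinct $i,j,k\in I$ with $k\neq0$, the
following identities hold on $U$:
\begin{equation}\label{EQN:IDENTITIES}
r_{ik}\circ s=r_{ik}^2,\qquad
c_{ijk}=\frac{r_{ik}-1}{r_{jk}-1},\qquad
c_{ijk}\circ s=c_{ijk}\cdot\frac{r_{ik}+1}{r_{jk}+1}.
\end{equation}

\section{Algebraic Stability}\label{SEC:STABILITY}

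Everything now rests on the following statement.

\begin{proposition}\label{PROP:FINITE}
For each $y\in X^N$, the set $F_y:=\{x\in X^N:(x,y)\in\Gamma_s\}$ is finite.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}, assuming Proposition \ref{PROP:FINITE}]
The graph of $f_\rho$ is the image of $\Gamma_s$ under
$\mathrm{id}\times g_\rho$, so it also has finite fibers over the second factor.
By Proposition \ref{PROP:CRITERION}, $(h\circ f_\rho)^*=f_\rho^*\circ h^*$ for
every dominant $h$. Write $f_2=f_{\rho_\ell}\circ\cdots\circ f_{\rho_1}$.
Removing one generator at a time from the right, in $f_1\circ f_2$ and then in
$f_2$, we find
\[
(f_1\circ f_2)^*=f_{\rho_1}^*\circ\cdots\circ f_{\rho_\ell}^*\circ f_1^*
=f_2^*\circ f_1^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:FINITE}]
Fix $y$ and a set $T$ of three indices from $I$. By Lemma \ref{LEM:SEPARATE}, it
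is enough to show that the cross-ratios indexed by $T$ take finitely many values
on $F_y$.

Given $x\in F_y$, choose $x_m\in U$ with $x_m\to x$ and $s(x_m)\to y$. After
passing to a subsequence, we can order $T$ as $(i,j,k)$ so that
$|z_i|,|z_j|\leq|z_k|$ at every $x_m$. Then $k\neq0$, and
\[
a:=r_{ik}(x)\qquad\text{and}\qquad b:=r_{jk}(x)
\]
are finite. We pass to the limit along $x_m$ in (\ref{EQN:IDENTITIES}). The
first identity gives $a^2=r_{ik}(y)$ and $b^2=r_{jk}(y)$, which leaves at most
four possibilities for $(a,b)$. Each of them determines $c_{ijk}(x)$:
\begin{itemize}
\item If $(a,b)\neq(1,1)$, the second identity gives
$c_{ijk}(x)=(a-1)/(b-1)\in\P^1$.
\item If $(a,b)=(1,1)$, the factor $(r_{ik}+1)/(r_{jk}+1)$ tends to $1$, so the
third identity gives $c_{ijk}(x)=c_{ijk}(y)$.
\end{itemize}
Hence $c_{ijk}(x)$ lies in a set of at most four points that depends only on $y$
and $(i,j,k)$. The ordering of $T$ may vary with $x$, but there are only six
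orderings, and their cross-ratios determine one another. So each of these
cross-ratios takes finitely many values on $F_y$.
\end{proof}

\begin{remark}\rm
The proof applies equally to $s_d:[z_1:\cdots:z_{N+1}]\mapsto
[z_1^d:\cdots:z_{N+1}^d]$ for any $d\geq1$. There are then at most $d^2$
possibilities for $(a,b)$, and the last factor in (\ref{EQN:IDENTITIES}) becomes
\[
\frac{1+r_{ik}+\cdots+r_{ik}^{d-1}}{1+r_{jk}+\cdots+r_{jk}^{d-1}},
\]
which again tends to $1$ when $(a,b)=(1,1)$. Thus the semi-group generated by
all of the maps $g_\rho\circ s_d$ acts functorially on $H^*(X^N;\C)$.
\end{remark}

\end{document}
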